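\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\real}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}

\title[Self-similar solutions for the Keller-Segel system]{Uniqueness and exact multiplicity of self-similar solutions for the fully parabolic Keller-Segel system in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Forward self-similar solutions to the Keller-Segel system
$$
u_t=\Delta u-\nabla\cdot(u\nabla v), \quad \tau v_t=\Delta v+u, \quad (x,t)\in\real^2\times(0,\infty),
$$
are counted for every mass $M>0$ and every relaxation time $\tau>0$. A complete count was previously available only for $\tau\leq1/2$. For each $\tau>1/2$, and in particular for $\tau=1$, we prove that the largest mass $M^*(\tau)$ of such a solution exceeds $8\pi$. There is exactly one solution if $M\leq8\pi$ or $M=M^*(\tau)$, and there are exactly two if $8\pi<M<M^*(\tau)$. This settles the uniqueness problem for subcritical masses. It also shows that the relaxation time beyond which supercritical masses occur, numerically estimated to lie between $0.62$ and $0.64$, is equal to $1/2$.
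\end{abstract}

\maketitle

\section{Introduction}

The motion of cells attracted by a chemical which they themselves produce has been described, since the work of Keller and Segel \cite{KS70}, by parabolic systems whose prototype is
\begin{equation}\label{KS}
u_t=\Delta u-\nabla\cdot(u\nabla v), \quad \tau v_t=\Delta v+u, \quad (x,t)\in\real^2\times(0,\infty).
\end{equation}
Here $u$ is the density of cells, $v$ is the concentration of the chemical and $\tau>0$ is its relaxation time. In the plane, the mass $M=\int u\,dx$ is both conserved and invariant under the scaling of the system. It is therefore the mass that measures the strength of aggregation against diffusion, and its critical value is $8\pi$.

In the parabolic-elliptic limit $\tau=0$, radial solutions with $M<8\pi$ spread like a self-similar solution which is uniquely determined by $M$, see \cite{BKLN06} and the classification in \cite{BC26}. For $\tau>0$, global existence has been established below the critical mass in \cite{CC08, Mi13} and at the critical mass in \cite{Ho26}. Convergence to self-similarity has been obtained under restrictions on the size of the solution or of $\tau$, see \cite{Na06, CEM14, CM17}. One obstacle to a general theory is that, even for $\tau=1$, it has not been known whether every subcritical mass selects a single self-similar solution.

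\medskip

\noindent \textbf{Self-similar solutions.} By a self-similar solution we mean a solution to \eqref{KS} of the form
\begin{equation}\label{SS}
u(x,t)=t^{-1}f(y), \quad v(x,t)=h(y), \quad y=xt^{-1/2},
\end{equation}
where $f,h\in C^2(\real^2)$ are non-negative, tend to zero as $|y|\to\infty$, and $f\not\equiv0$. Naito, Suzuki and Yoshida \cite{NSY02} proved that, for any such solution, $f$ and $h$ depend only on $\xi=|y|$ and $fe^{-h+\xi^2/4}$ is constant. This is the only result on \eqref{KS} that we use without proof. Setting $A=f(0)$ and $w=h-h(0)$, it leads to
\begin{equation}\label{ODE}
w''+\left(\frac1\xi+\frac{\tau\xi}{2}\right)w'+f=0, \quad f=Ae^{w-\xi^2/4}, \quad w(0)=w'(0)=0.
\end{equation}
Conversely, each $A>0$ produces one self-similar solution, with $h=w-w(\infty)$. Its mass is
\begin{equation}\label{mass}
\cM(A)=2\pi\int_0^\infty f(\xi;A)\,\xi\,d\xi.
\end{equation}
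Counting the self-similar solutions of mass $M$ thus means counting the roots of $\cM(A)=M$.

After the existence results in \cite{Bi98, MMY99}, it was shown in \cite{NSY02} that $\cM$ is bounded, that it tends to $0$ and to $8\pi$ at the two ends of the family, and that its range is $(0,8\pi)$ when $\tau\leq1/2$. Biler, Corrias and Dolbeault \cite{BCD11} proved that the mass determines the solution if $\tau\leq1/2$ or if $M$ is small. They also discovered that for large $\tau$ there are self-similar solutions of mass above $8\pi$, and that uniqueness then fails. Their computations placed the onset of this phenomenon at some $\tau^*\in(0.62,0.64)$. Corrias, Escobedo and Matos \cite{CEM14} later obtained uniqueness for masses below a threshold which depends on $\tau$, lies in $[4\pi,8\pi]$, and equals $8\pi$ for $\tau\leq1/2$. As far as we know, three questions have remained open: the uniqueness in the whole range $M<8\pi$ for $\tau>1/2$, the number of solutions above $8\pi$, and the value of $\tau^*$.

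We answer all three. The starting point is the method by which Iagar, S\'anchez and Sarri\'on-Pedralva \cite{ISS26}, building on earlier papers quoted there, classified the global self-similar solutions to Hardy-H\'enon equations. They turn the profile equation into a quadratic system in three variables and shoot on a two-dimensional unstable manifold bounded by two trajectories lying in invariant planes. They then confine the trajectories by a cylinder erected over an explicit orbit. All these ingredients have counterparts for \eqref{ODE}, the explicit orbit being supplied by the Liouville equation.

\medskip

\noindent \textbf{Main results.} We first give the count in the range which was open.

\begin{theorem}\label{th.count}
For every $\tau>1/2$ there exists $M^*(\tau)\in(8\pi,16\pi\tau)$ with the following properties.
\begin{enumerate}
\item If $0<M\leq8\pi$ or $M=M^*(\tau)$, then \eqref{KS} has exactly one self-similar solution of mass $M$.
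\item If $8\pi<M<M^*(\tau)$, then it has exactly two.
\item If $M>M^*(\tau)$, then it has none.
\end{enumerate}
Moreover, $M^*$ is a smooth, strictly increasing bijection from $(1/2,\infty)$ onto $(8\pi,\infty)$.
\end{theorem}

Combined with the known case $\tau\leq1/2$, this shows that \emph{for every $\tau>0$ and every $M\in(0,8\pi)$ there is exactly one self-similar solution of mass $M$}, and that $\tau^*=1/2$. The count follows from a description of the graph of $\cM$.

\begin{theorem}\label{th.curve}
Let $\tau>0$. Then $\cM(A)\to0$ as $A\to0$, and
\begin{equation}\label{expansion}
\cM(A)=8\pi+\big[16\pi(2\tau-1)+o(1)\big]\frac{\ln A}{A}, \quad {\rm as} \ A\to\infty.
\end{equation}
Furthermore,
\begin{enumerate}
\item If $\tau\leq1/2$, then $\cM'>0$ on $(0,\infty)$.
\item If $\tau>1/2$, there is $A^*\in(0,\infty)$ such that $\cM'>0$ on $(0,A^*)$, $\cM'<0$ on $(A^*,\infty)$ and $\cM''(A^*)<0$.
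\end{enumerate}
\end{theorem}

The first item recovers the results of \cite{NSY02, BCD11}. For the second one, we prove that every critical point of $\cM$ is a non-degenerate maximum. Showing that a curve of solutions can turn in only one direction is a classical route to exact multiplicity, see \cite{KLO97, OS98}. Here the constraint is nonlocal and the linearized solution changes sign, so that the direction of the turn is given by an integral with no evident sign. We reduce its sign to the positivity of one solution to the adjoint system, and deduce this positivity from the cylinder and its deformations.

\medskip

\noindent \textbf{Remark. Large time behavior.} Theorem \ref{th.count} identifies, for each $M\leq8\pi$, the only solution \eqref{SS} that can serve as an asymptotic pattern for solutions of mass $M$. We do not study here the convergence towards it, nor the stability of the two solutions with supercritical mass.

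\section{A quadratic system. Invariant regions and linearization}\label{sec.system}

Throughout the paper we write
$$
\ve=\frac1\tau, \qquad b=2-\ve,
$$
so that $\tau>1/2$ corresponds to $b\in(0,2)$. In the spirit of \cite{ISS26}, we set
\begin{equation}\label{change}
X=\frac{\tau}{2}\xi^2, \qquad Y=-\xi w'(\xi), \qquad Z=\xi^2f(\xi), \qquad \eta=\ln\xi.
\end{equation}
With dots denoting derivatives in $\eta$, Eq. \eqref{ODE} becomes
\begin{equation}\label{syst}
\left\{\begin{array}{l}\dot X=2X,\\ \dot Y=Z-XY,\\ \dot Z=Z(2-Y-\ve X).\end{array}\right.
\end{equation}
Integrals are taken with respect to $\eta$, and over $\real$, unless otherwise indicated. We also put
$$
m(\eta)=\int_{-\infty}^{\eta}Z, \qquad \rho=\frac ZX=\frac{2f}{\tau}, \qquad {\rm so \ that} \quad \cM(A)=2\pi m(\infty).
$$

The origin $P_0$ is a critical point of \eqref{syst} with eigenvalues $2,0,2$. The solution to \eqref{ODE} corresponds to the trajectory $l_A$ on its unstable manifold along which $Z\sim2Y\sim2AX/\tau$ as $\eta\to-\infty$. This family is bounded by the $X$-axis $l_0$, lying in the invariant plane $\{Z=0\}$, and by the parabola
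\begin{equation}\label{parabola}
(l_\infty): \quad Z=\frac12Y(4-Y),
\end{equation}
lying in the invariant plane $\{X=0\}$. The latter represents the solution $-2\ln(1+\xi^2/8)$ to the Liouville equation $\Delta w+e^w=0$, whose mass is $8\pi$.

\subsection{The trajectories $l_A$}

We say that a function \emph{decays} if it is $O(e^{-cX})$ as $X\to\infty$, for some $c>0$.

\begin{lemma}\label{lem.basic}
The solution $w$ to \eqref{ODE} is global, decreasing and bounded, and $Y$, $Z$ are positive and decay. The derivatives of $w$ with respect to $(A,\tau)$ are bounded and those of $Y$, $Z$ decay, locally uniformly in $(A,\tau)$. In particular, $\cM$ is smooth in $(A,\tau)$ and \eqref{mass} can be differentiated under the integral sign.
\end{lemma}

\begin{proof}
Local existence, and smoothness with respect to $(\xi^2,A,\tau)$, are standard. If $\varphi''+(1/\xi+\tau\xi/2)\varphi'+F=0$ and $\varphi(0)=\varphi'(0)=0$, then
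\begin{equation}\label{volterra}
-\xi\varphi'(\xi)=\int_0^\xi\zeta e^{\tau(\zeta^2-\xi^2)/4}F(\zeta)\,d\zeta, \qquad |\varphi(\xi)|\leq\sqrt{\frac\pi\tau}\int_0^\xi|F(\zeta)|\,d\zeta.
\end{equation}
Taking $F=f>0$ gives $w'<0$, hence $f\leq Ae^{-\xi^2/4}$, and the first assertion follows. Each derivative $\varphi$ of $w$ with respect to the parameters solves a problem of this type with $F=f\varphi+F_0$, where $F_0$ involves only derivatives of lower order and decays by induction. We conclude by \eqref{volterra} and Gronwall's lemma.
\end{proof}

The function $\rho$ decreases, since $\dot\rho=-(Y+\ve X)\rho$. Regarding it as a function of $X$, we have
\begin{equation}\label{Yformula}
Ye^{X/2}=\int_{-\infty}^\eta Ze^{X/2}, \qquad \frac YX=\frac12\int_0^1\rho(\zeta X)e^{-(1-\zeta)X/2}\,d\zeta.
\end{equation}
Consequently,
\begin{equation}\label{monot}
Ye^{X/2} \ {\rm increases}, \qquad Y/X \ {\rm decreases}, \qquad Y\geq(1-e^{-X/2})\rho.
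\end{equation}
At a zero of $\dot Y$ we find $\ddot Y=-Z(Y+\ve X)<0$. As $Y(\pm\infty)=0$, there is $\eta_Y\in\real$ such that $\dot Y>0$ for $\eta<\eta_Y$ and $\dot Y<0$ for $\eta>\eta_Y$.

\subsection{Invariant regions}

We now confine the trajectories by the cylinder over \eqref{parabola} and by tilted versions of it. Related bounds on $Y$ can be found in \cite{BCD11, CEM14}.

\begin{lemma}\label{lem.cyl}
The following inequalities hold along every trajectory $l_A$.
\begin{enumerate}
\item For any $\tau>0$, we have $Y<4$ and $Z<2Y+2X$.
\item If $\tau\leq1$, then $Z<Y(4-Y)/2$.
\item If $\tau>1/2$, then at every point where $Y\geq X$ we have
\begin{equation}\label{tilted}
Z<\frac Y2\big[4-Y+(b-1)X\big].
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
For $\alpha\in\real$, the function $Q_\alpha=Z-2Y+Y^2/2-\alpha XY$ vanishes at $\eta=-\infty$ and satisfies $\dot Q_\alpha+(\ve+\alpha)XQ_\alpha=XYB_\alpha$, where
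$$
B_\alpha=2-2\ve-4\alpha-\left(1-\frac{\ve+\alpha}{2}\right)Y+\alpha(1-\ve-\alpha)X.
$$
Thus $Q_\alpha<0$ for as long as $B_\alpha$ has been negative.

If $\tau\leq1$, then $B_0$ is affine in $Y$, non-positive at $Y=0$ and equal to $-2$ at $Y=4$. Hence $Q_0<0$ as long as $Y\leq4$. Since $Z>0$, the value $Y=4$ is never reached, and (2) follows. If $\tau>1$, we choose $\alpha=1-\ve\in(0,1)$. Then $B_\alpha=-2\alpha-Y/2<0$, so $\dot Y<Y(4-Y)/2$ and again $Y<4$. The other inequality in (1) follows from
$$
\frac{d}{d\eta}(Z-2Y-2X)+Y(Z-2Y-2X)=-2Y^2-\ve XZ-4X<0.
$$
For (3) we choose $\alpha=(b-1)/2\in(-1/2,1/2)$. Then $B_\alpha=\alpha^2X-(1+\alpha)Y/2$ is negative where $Y\geq X$. By \eqref{monot}, if $Y\geq X$ at one point, the same is true at all the previous ones.
\end{proof}

\subsection{The linearized system}

We let $a=\ln A$ and differentiate with respect to $a$ at fixed $\eta$. Setting
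$$
\psi=\partial_a\ln Z, \qquad s=\partial_aY, \qquad \mu=\partial_am, \qquad \nu=\mu-s,
$$
we obtain
\begin{equation}\label{lin}
\dot\psi=-s, \qquad \dot s=Z\psi-Xs, \qquad \dot\mu=Z\psi, \qquad \dot\nu=Xs.
\end{equation}
As $\eta\to-\infty$, we have $\psi\to1$ and $s\sim\mu\sim Z/2$. We call the trajectory $l_A$ \emph{critical} if $\cM'(A)=0$, that is, if $\mu(\infty)=0$.

\begin{lemma}\label{lem.signs}
Let $l_A$ be critical. Then
\begin{enumerate}
\item There is $\eta_s>\eta_Y$ such that $s>0$ for $\eta<\eta_s$ and $s<0$ for $\eta>\eta_s$. On $[\eta_s,\infty)$, the function $e^{X/2}\psi$ is bounded above by a negative constant.
\item $\mu>0$ and $\nu>0$ on $\real$.
\item $\max Y>2\ve$. In particular, $\tau>1/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $\int Xs=\nu(\infty)=0$, the function $s$ has a first zero $\eta_s$. There $Z\psi=\dot s\leq0$. As $(\psi,s)$ is a nontrivial solution to a linear system, $\psi(\eta_s)<0$. The function
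$$
N_1=\psi\dot Y-s\left(2-Y-\ve X-\frac{2Y}{\rho}\right)
$$
vanishes at $-\infty$ and satisfies
$$
\dot N_1+XN_1=2s\left[\ve X+\frac{d}{d\eta}\frac Y\rho\right].
$$
If $\eta_s\leq\eta_Y$, the right-hand side is positive on $(-\infty,\eta_s)$. Then $\psi\dot Y=N_1>0$ at $\eta_s$, which is impossible. Hence $\eta_s>\eta_Y$.

Next, $N_2=sY+\psi\dot Y$ is positive at $\eta_s$, and
$$
\dot N_2+XN_2=\psi(2\dot Y-\ve XZ), \qquad \frac{d}{d\eta}\frac\psi Y=-\frac{N_2}{Y^2}.
$$
So, for $\eta\geq\eta_s$ and as long as $\psi<0$, we have $N_2>0$ and $\psi/Y$ decreases. Therefore $\psi/Y$ is negative and decreasing on all of $[\eta_s,\infty)$. The bound on $e^{X/2}\psi$ follows from \eqref{monot}, and the sign of $s$ from \eqref{lin}.

(2) By (1), $\psi$ changes sign exactly once, from positive to negative. As $\mu(\pm\infty)=0$, we get $\mu>0$. Then
\begin{equation}\label{nu}
\frac{d}{d\eta}\big(e^{X/2}\nu\big)=Xe^{X/2}\mu>0
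\end{equation}
gives $\nu>0$.

(3) We integrate over $\real$ the identity
$$
\frac{d}{d\eta}\big[Z\psi-\mu(2-Y-\ve X)\big]=Z\nu-X\mu(Y-2\ve).
$$
The boundary terms vanish, because $\mu=-\int_\eta^\infty Z\psi$ decays. Thus $\int X\mu(Y-2\ve)>0$, so $\max Y>2\ve$. Since $Y<4$, this forces $\ve<2$.
\end{proof}

For the remainder of this section, $l_A$ is a critical trajectory, and therefore $b\in(0,2)$. We introduce
$$
\kappa_0=2+2b, \qquad \kappa=\kappa_0+bX, \qquad V=s(2-Y+bX)-Z\psi,
$$
and the half-line
$$
\cD=\{\eta\in\real: \ \eta\leq\eta_s \ {\rm or} \ X(\eta)\leq2/5\}.
$$
The combination $V$ is chosen so that $Y$ and $Z$ drop out of its equation. Indeed, \eqref{syst} and \eqref{lin} give
\begin{equation}\label{Veq}
\dot V+2XV=\kappa Xs.
\end{equation}

\begin{lemma}\label{lem.V}
We have $0<V<\kappa\nu$ on $\cD$.
\end{lemma}

\begin{proof}
By \eqref{Veq}, $e^XV=\int_{-\infty}^\eta e^X\kappa\dot\nu$, which is positive for $\eta\leq\eta_s$. Let now $\eta>\eta_s$ with $X\leq2/5$. Then $\kappa\leq2\kappa_0$, the function $\nu$ decreases on $[\eta_s,\eta]$, and $\nu(\eta)\geq e^{-1/5}\nu(\eta_s)$ by \eqref{nu}. Hence
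$$
e^XV\geq\kappa_0\nu(\eta_s)\big[1-2e^{2/5}(1-e^{-1/5})\big]>0.
$$
Finally, $\kappa\nu-V$ vanishes at $-\infty$ and its derivative $2X(b\nu+V)$ is positive on $\cD$.
\end{proof}

\subsection{The adjoint system}

Variations of the mass are computed by means of the system
\begin{equation}\label{adj}
\dot g=Xg-J, \qquad \dot J=Z(g-1).
\end{equation}
For any of its solutions, $sg-\psi J-\mu$ is constant. Moreover, $e^{X/2}(\psi,s)$ solves the associated homogeneous system.

We use two particular solutions. The first one, for which we keep the notation $(g,J)$, is determined at $+\infty$ by
$$
J(\eta)=\int_\eta^\infty Z(1-g), \qquad g(\eta)=e^{X/2}\int_\eta^\infty Je^{-X/2}.
$$
These equations are solved for large $\eta$ by the contraction principle, and the solution extends to $\real$ by linearity. Both $g$ and $J$ decay. For large $\eta$ they are positive and $J$ decreases, whence
\begin{equation}\label{ginfty}
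0<Xg\leq J \quad {\rm for \ large} \ \eta.
\end{equation}
The second one, $(g_*,J_*)$, is determined at $-\infty$ by
\begin{equation}\label{gstar}
J_*(\eta)=\int_{-\infty}^\eta Z(g_*-1), \qquad e^{-X/2}g_*(\eta)=1+\frac{2}{\kappa_0}-\int_{-\infty}^\eta J_*e^{-X/2}.
\end{equation}
Evaluating the conserved quantity at $+\infty$ and at $-\infty$, respectively, we get
\begin{equation}\label{wronsk}
sg-\psi J=\mu, \qquad sg_*-\psi J_*=\mu.
\end{equation}
It follows that there is $\lambda\in\real$ such that
\begin{equation}\label{lambda}
(g,J)=(g_*,J_*)+\lambda e^{X/2}(\psi,s).
\end{equation}
In particular, $g$ is bounded and $J=O(X)$ as $\eta\to-\infty$. We also have
\begin{equation}\label{gpos}
g>0 \quad {\rm on \ the \ half\mbox{-}line} \ \{\psi\leq0\}.
\end{equation}
Indeed, if $g$ has a last zero, then $J=-\dot g\leq0$ there, and $-\psi J=\mu>0$ forces $\psi>0$.

The counterpart of $V$ for the adjoint system is
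$$
H=J(2-Y+bX)-Z(g-1),
$$
and $H_*$ is defined in the same way from $(g_*,J_*)$. By \eqref{lambda}, $H=H_*+\lambda e^{X/2}V$. From \eqref{syst}, \eqref{adj} and \eqref{wronsk} we obtain the following identities, which hold for both solutions:
\begin{equation}\label{Hid}
\dot H+XH=X(\kappa J-Z), \qquad JV=sH+Z\nu, \qquad \frac{d}{d\eta}\frac{Je^{-X}}{Z}=-\frac{He^{-X}}{Z}.
\end{equation}

\begin{lemma}\label{lem.star}
Let $E=(4+2b)e^{-X/2}-Y$. Then
\begin{enumerate}
\item $H_*>0$ on $\cD$.
\item $J_*>0$ on $(-\infty,\eta_s]$, and also at every point where $g_*\geq0$.
\item If $\eta\in\cD$ and $E(\eta)>0$, then $g_*>0$ on $(-\infty,\eta]$ and $Zg_*\geq EJ_*$ at $\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The constant in \eqref{gstar} ensures that $J_*=Z/\kappa_0+O(X^2)$ as $\eta\to-\infty$. The first identity in \eqref{Hid} then gives $H_*=O(X^3)$, whereas $V\sim\kappa_0XZ/8$ by \eqref{Veq}. Hence $H_*/V\to0$ at $-\infty$. On $\cD$, by \eqref{Veq}, \eqref{Hid} and Lemma \ref{lem.V},
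$$
\frac{d}{d\eta}\frac{H_*e^{-X/2}}{V}=\frac{Xe^{-X/2}}{V^2}\big[\kappa(J_*V-sH_*)-ZV\big]=\frac{XZe^{-X/2}}{V^2}(\kappa\nu-V)>0.
$$

(2) For $\eta\leq\eta_s$ we have $J_*V=sH_*+Z\nu>0$. If $\eta>\eta_s$ and $g_*\geq0$, then $\psi J_*=sg_*-\mu<0$, while $\psi<0$.

(3) By (1) and the last identity in \eqref{Hid}, $J_*\leq Ze^X/\kappa_0$ on $\cD$. Inserting this bound in \eqref{gstar} and using \eqref{Yformula}, we find $g_*\geq e^XE/\kappa_0$ on $\cD$. These two bounds give $Zg_*\geq EJ_*$ where $E>0$. Finally, $e^{X/2}E$ is decreasing by \eqref{monot}, so $E>0$, and hence $g_*>0$, on all of $(-\infty,\eta]$.
\end{proof}

\section{Proof of the main theorems}\label{sec.proof}

We shoot with respect to $A\in(0,\infty)$. The first proposition describes the mass near the two limiting trajectories $l_0$ and $l_\infty$, and the next two deal with the critical trajectories between them.

\begin{proposition}\label{prop.ends}
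For every $\tau>0$, we have $\cM(A)\leq4\pi A$ and the expansion \eqref{expansion} holds. If $\tau>1/2$, then also $\cM(A)<16\pi\tau$ for all $A>0$.
\end{proposition}

\begin{proof}
The first bound comes from $f\leq Ae^{-\xi^2/4}$. Let $m_\infty=m(\infty)$ and $D=m-Y$. Then $\dot D=XY$, so $0<D<2X$ by Lemma \ref{lem.cyl}. The derivative of $Z-2m+m^2/2$ is $Z(D-\ve X)$, which gives the Pohozaev-type identity (compare \cite{NSY02, BCD11})
\begin{equation}\label{poho}
m_\infty(m_\infty-4)=2\int XZ\left(\frac DX-\ve\right).
\end{equation}
Integrating the third equation of \eqref{syst} yields $\ve\int XZ<2m_\infty$. If $b>0$, then \eqref{poho} implies $m_\infty-4<4b\tau$, that is, $\cM<16\pi\tau$.

We turn to \eqref{expansion}. Let $\delta=4\tau/A$. The constants below are independent of $A$. For $X\leq1$, \eqref{Yformula} gives $Y\leq m\leq2Y$. The function $Q_0$ from the proof of Lemma \ref{lem.cyl} satisfies $\dot Q_0=XY(2-Y)-\ve XZ$, so that $|Q_0|\leq(1+\ve)Xm=O(XY)$. Therefore
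$$
\frac{d}{d\eta}\ln\frac{XZ}{Y^2}=bX-\frac{2Q_0}{Y}=O(X).
$$
Since $XZ/Y^2\to\delta/2$ at $-\infty$, we conclude that
\begin{equation}\label{plateau}
XZ=\frac\delta2Y^2e^{O(X)} \quad {\rm for} \ X\leq1.
\end{equation}
In particular $\rho=O(\delta)$ at $X=1$, and then $\rho=O(\delta e^{-\ve X/2})$ for $X\geq1$. We also have $\rho\leq8/\delta$ everywhere. For fixed $R>1$, these estimates show that the regions $X\leq R^2\delta$ and $X\geq1/R$ contribute at most $C(R)\delta$ to the integral in \eqref{poho}.

By continuous dependence, $w(r/\sqrt A)\to-2\ln(1+r^2/8)$ in $C^1_{\rm loc}[0,\infty)$ as $A\to\infty$. Hence $Y\to4R/(1+R)$ at the point $X=R\delta$. As $Ye^{X/2}$ increases, we get $4-7/R\leq Y<4$ for $R\delta\leq X\leq1/R$ and $A$ large. Thus, for $R^2\delta\leq X\leq1/R$,
$$
\frac DX=2+O(1/R), \qquad XZ=8\delta\big(1+O(1/R)\big).
$$
The length of this interval in the variable $\eta$ is $\frac12\ln(1/\delta)-\frac32\ln R$. Letting first $A\to\infty$ and then $R\to\infty$ in \eqref{poho}, we obtain
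$$
m_\infty(m_\infty-4)=(8b+o(1))\,\delta\ln A.
$$
Since $m_\infty\geq\max Y\geq2$ for large $A$, it follows that $m_\infty=4+(2b+o(1))\delta\ln A$, which is \eqref{expansion}.
\end{proof}

The next result is the core of the argument, and it is here that the invariant regions are needed.

\begin{proposition}\label{prop.gstar}
Along a critical trajectory, $g_*>0$ on $\real$ and $\lambda\geq0$.
\end{proposition}

\begin{proof}
If $\lambda<0$, then $g_*=g+|\lambda|e^{X/2}\psi$ is negative for large $\eta$, by Lemma \ref{lem.signs}(1) and the decay of $g$. Conversely, suppose that $\lambda\geq0$. Then $g_*\geq g>0$ where $\psi\leq0$, by \eqref{gpos}. Where $\psi>0$ we have $\eta<\eta_s$ and $sg_*=\mu+\psi J_*>0$. The two assertions are thus equivalent.

We argue by contradiction, and assume that $\lambda<0$ and that $g_*$ has a first zero $\eta_*$. By Lemma \ref{lem.star}(2), $J_*>0$ on $(-\infty,\eta_*]$. In view of Lemma \ref{lem.star}(3), it suffices to find a point at which
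\begin{equation}\label{goal}
X\leq\frac25, \qquad E>0, \qquad Zg_*<EJ_*.
\end{equation}
The choice of this point depends on $\tau$.

\medskip

\textbf{(a) Range $\tau\geq5/8$}, that is, $2/5\leq b<2$. We first show that $g_*$ is non-increasing on $(-\infty,\eta_*)$. On this interval, put $\Theta=\rho(1-1/g_*)$. Since $\dot g_*<Xg_*$,
$$
\dot\Theta<-(Y+\ve X)\Theta+\frac{Z}{g_*}=-(Y+\ve X)\Theta+Z-X\Theta.
$$
Where $\Theta=2$, this gives $\dot\Theta<Z-2Y-2X<0$ by Lemma \ref{lem.cyl}(1). So $2-\Theta$ changes sign at most once, from negative to positive. On the other hand,
$$
\frac{d}{d\eta}\big(e^{-X/2}\dot g_*\big)=Xe^{-X/2}g_*(2-\Theta).
$$
Hence $e^{-X/2}\dot g_*$ has no interior maximum. It vanishes at $-\infty$ and is negative at $\eta_*$, so $\dot g_*\leq0$ as claimed.

Let $\eta_0$ be the point where $X=X_0:=2/5$, and set
$$
\theta=\int_{X_0}^\infty\frac{X_0}{2X}e^{-(X-X_0)/2}\,dX=\frac15e^{1/5}\,{\rm E}_1(1/5)=0.2986\ldots,
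$$
where ${\rm E}_1$ is the exponential integral. We only use that $0.28<\theta<0.3$. We claim that, at $\eta_0$,
\begin{equation}\label{numeric}
\Gamma:=\rho\left[\theta+\frac{1-\theta}{2}(2-Y+bX)_+\right]<E.
\end{equation}
With $\beta=bX_0\in[0.16,0.8]$, this reads $Y+\Gamma<(4+5\beta)e^{-1/5}$. The right-hand side is affine in $\beta$. It exceeds $3.92$ at $\beta=0.16$ and $6.54$ at $\beta=0.8$. If $Y\geq0.4$, then \eqref{tilted} gives $\rho<1.25\,Y(3.6+\beta-Y)$. There are three cases.

$\bullet$ If $Y<0.4$, then $\rho<6Y$ by \eqref{monot}, and the bracket in \eqref{numeric} is below $1.3$. Hence $Y+\Gamma<3.52$.

$\bullet$ If $Y\geq2+\beta$, then
$$
Y+\Gamma\leq Y+0.375\,Y(3.6+\beta-Y)\leq\frac23(2.35+0.375\beta)^2.
$$
This bound is convex in $\beta$. It is below $3.88$ at $\beta=0.16$ and below $4.69$ at $\beta=0.8$.

$\bullet$ If $0.4\leq Y<2+\beta$, then $Y<2.8$ and
$$
Y+\Gamma\leq Y+1.25\,Y(3.6+\beta-Y)(1+0.36\beta-0.35Y).
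$$
For fixed $Y$, this bound is again convex in $\beta$. At $\beta=0.16$ and $\beta=0.8$ it equals, respectively,
$$
5.97072\,Y-2.967\,Y^2+0.4375\,Y^3 \quad {\rm and} \quad 8.084\,Y-3.535\,Y^2+0.4375\,Y^3.
$$
On $[0,2.8]$, each cubic is largest at the smaller root of its derivative, namely $Y=1.51\ldots$ and $Y=1.64\ldots$. The two maxima are below $3.76$ and $5.69$.

This proves \eqref{numeric}. In particular $E(\eta_0)>0$, so $\eta_0<\eta_*$ by Lemma \ref{lem.star}(3). Since $\rho$ and $g_*$ are non-increasing and $H_*(\eta_0)>0$, on $(\eta_0,\eta_*)$ we have
$$
\frac{dJ_*}{dX}=\frac\rho2(g_*-1)\leq\frac{Z(g_*-1)_+}{2X}\bigg|_{\eta_0}\leq\frac{J_*(2-Y+bX)_+}{2X}\bigg|_{\eta_0}=:k.
$$
Integrating the first equation of \eqref{adj} over $(\eta_0,\eta_*)$, we obtain
$$
g_*(\eta_0)=\int_{X_0}^{X(\eta_*)}J_*\,e^{-(X-X_0)/2}\,\frac{dX}{2X}\leq\frac{\theta J_*(\eta_0)}{X_0}+(1-\theta)k.
$$
This says that $Zg_*\leq\Gamma J_*$ at $\eta_0$. Together with \eqref{numeric}, it gives \eqref{goal}.

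\medskip

\textbf{(b) Range $1/2<\tau<5/8$}, that is, $0<b<2/5$. By Lemma \ref{lem.signs}(3), there is $\eta_1<\eta_Y$ such that $Y(\eta_1)=2\ve=4-2b$. At this point $XY<Z<bY$ by Lemma \ref{lem.cyl}(2), so $X<b<Y$. We may then apply \eqref{tilted}, which improves the bound to
\begin{equation}\label{X1}
X(\eta_1)<\frac{2b}{3-b}.
\end{equation}
Moreover, $V(\eta_1)>0$ gives $Z\psi<s(-2+2b+b^2)<0$ at $\eta_1$. Hence $g>0$ on $[\eta_1,\infty)$ by \eqref{gpos}. We define
$$
\eta_2=\inf\{\eta\geq\eta_1: \ Y\leq2\ve+\ve X \ {\rm on} \ [\eta,\infty)\},
$$
and put $X_2=X(\eta_2)$ and $\sigma_2=2\ve-2+\ve X_2>6/5$. Note that $2\ve\leq Y(\eta_2)\leq2+\sigma_2$.

We claim that $\sigma:=J/g$ satisfies $\sigma(\eta_2)>\sigma_2$. The function
$$
I=Xg(Y-2\ve)+J(2-Y-\ve X)-Z(g-1)
$$
decays and satisfies $\dot I=2Xg(Y-2\ve-\ve X)$. Thus $I\geq0$ on $[\eta_2,\infty)$, and on this interval
$$
\dot\sigma=\frac{Z(g-1)}{g}-X\sigma+\sigma^2\leq X(Y-2\ve-\sigma)+\sigma(\sigma+2-Y-\ve X).
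$$
Consider a point of $[\eta_2,\infty)$ where $\sigma=\sigma_2$. The first term on the right is negative, because $Y-2\ve<2b<\sigma_2$. The second one is non-positive, because $Y+\ve X\geq2\ve+\ve X_2$ on $[\eta_2,\infty)$. Indeed, this is clear where $Y\geq2\ve$, while $Y+\ve X$ has the positive derivative $Z+X(2\ve-Y)$ where $Y<2\ve$. So $\sigma$ can cross the level $\sigma_2$ only downwards. Since $\sigma\to\infty$ by \eqref{ginfty}, the claim follows.

We now work at the point $\eta_2$. If $\eta_2>\eta_1$, then $Y=2\ve+\ve X>X$ there, so \eqref{tilted} applies whether or not $\eta_2=\eta_1$. Using $Y/(2\sigma_2)\leq4/3$ and $e^{-X/2}\geq1-X/2$, we get
\begin{equation}\label{final}
\begin{split}
E-\frac{Z}{\sigma_2}&\geq4+2b-(2+b)X-Y-\frac43\big[4-Y-(1-b)X\big]\\
&=\frac13\big[6b-(4-Y)-(2+7b)X\big].
\end{split}
\end{equation}

$\bullet$ If $\eta_2=\eta_1$, then $4-Y=2b$. By \eqref{X1}, we have $X<2/5$, and the last bracket in \eqref{final} exceeds $2b(4-9b)/(3-b)>0$.

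$\bullet$ If $\eta_2>\eta_1$, then $4-Y=2b-(2-b)X$. Since $Z>0$, \eqref{tilted} forces $X<2b/(3-2b)<2/5$. The last bracket in \eqref{final} equals $4b(1-2X)>0$.

In both cases, $X<2/5$ and $E>Z/\sigma_2>0$ at $\eta_2$. By Lemma \ref{lem.star}, $g_*$ and $J_*$ are positive there. Finally, \eqref{wronsk} and \eqref{lambda} give $g_*J-gJ_*=\lambda e^{X/2}\mu<0$, so that $g_*<J_*/\sigma<J_*/\sigma_2$ at $\eta_2$. Hence \eqref{goal} holds at $\eta_2$, and the proof is complete.
\end{proof}

We can now determine the direction of the turn.

\begin{proposition}\label{prop.turn}
If $\cM'(A)=0$, then $\cM''(A)<0$ and $\partial_\tau\cM(A)>0$.
\end{proposition}

\begin{proof}
We denote derivatives with respect to $a=\ln A$ and $\tau$, at fixed $\eta$, by subscripts. Differentiating \eqref{lin} gives
$$
\dot\psi_a=-s_a, \qquad \dot s_a=Z(\psi_a+\psi^2)-Xs_a, \qquad \dot\mu_a=Z(\psi_a+\psi^2).
$$
Together with \eqref{adj}, this yields
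$$
\frac{d}{d\eta}\big[\mu_a+J(\psi_a+\psi^2)-gs_a\big]=-2J\psi s.
$$
The bracket tends to $0$ at $-\infty$, and to $\mu_a(\infty)=A^2\cM''(A)/(2\pi)$ at $+\infty$. We also have
$$
\frac{d}{d\eta}\frac{Js^2}{Z}=2J\psi s-\frac{Hs^2}{Z},
$$
and $Js^2/Z$ vanishes both at $-\infty$ and at $\eta_s$. Therefore
\begin{equation}\label{second}
\frac{A^2}{2\pi}\cM''(A)=-\int_{-\infty}^{\eta_s}\frac{Hs^2}{Z}-2\int_{\eta_s}^\infty J\psi s.
\end{equation}
On $(-\infty,\eta_s)$ we have $H=H_*+\lambda e^{X/2}V>0$, by Lemmas \ref{lem.V} and \ref{lem.star} and Proposition \ref{prop.gstar}. On $(\eta_s,\infty)$ we have $s<0$ and $g>0$, so $J\psi s=s^2g-s\mu>0$ by \eqref{wronsk}. Both integrals in \eqref{second} are positive, and $\cM''(A)<0$.

Next, $g>0$ on the whole line. Where $\psi\leq0$ this is \eqref{gpos}, and where $\psi>0$ we have $g\geq g_*>0$. The derivatives with respect to $\tau$ satisfy
$$
\dot w_\tau=-Y_\tau, \qquad \dot Y_\tau=Zw_\tau-XY_\tau-\ve XY, \qquad \dot m_\tau=Zw_\tau.
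$$
So the derivative of $m_\tau+Jw_\tau-gY_\tau$ is $\ve gXY$, and $\partial_\tau\cM=2\pi\ve\int gXY>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.curve}]
The behavior at the two ends is given by Proposition \ref{prop.ends}. If $\tau\leq1/2$, there is no critical trajectory by Lemma \ref{lem.signs}(3). Since $\cM$ is positive and tends to zero as $A\to0$, we get $\cM'>0$.

If $\tau>1/2$, then \eqref{expansion} shows that $\cM$ tends to $8\pi$ from above. It therefore attains its maximum at some $A^*\in(0,\infty)$. By Proposition \ref{prop.turn}, every critical point of $\cM$ is a non-degenerate local maximum. Two of them would be separated by a local minimum, so $A^*$ is the only one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.count}]
Let $M^*(\tau)=\cM(A^*)$, which belongs to $(8\pi,16\pi\tau)$ by Proposition \ref{prop.ends}. By Theorem \ref{th.curve}, $\cM$ maps $(0,A^*]$ bijectively onto $(0,M^*(\tau)]$, and $(A^*,\infty)$ bijectively onto $(8\pi,M^*(\tau))$. Since the self-similar solutions are in one-to-one correspondence with the values of $A$, the three items follow.

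As $\cM''(A^*)<0$, the implicit function theorem shows that $A^*$ and $M^*$ are smooth in $\tau$. By Proposition \ref{prop.turn}, $dM^*/d\tau=\partial_\tau\cM(A^*)>0$. The bounds $8\pi<M^*(\tau)<16\pi\tau$ give $M^*(\tau)\to8\pi$ as $\tau\to1/2$. Finally, for fixed $A$, \eqref{volterra} shows that $w\to0$ uniformly as $\tau\to\infty$, whence $\cM(A)\to4\pi A$. Since $A$ is arbitrary, $M^*(\tau)\to\infty$.
\end{proof}

\end{document}
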